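\documentclass[runningheads]{llncs}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumitem}
\usepackage{cite}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Eq}{eq}
\renewcommand{\vec}[1]{\boldsymbol{#1}}

\begin{document}

\title{A short proof of the unconditional lower bound for the active-set method on the hypercube}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A short proof of the lower bound for the active-set method}
\institute{}
\maketitle

\begin{abstract}
Disser and Mosis showed that the active-set method can need $2^n-1$ iterations to maximize a polynomial of degree~$n$ over the $n$-dimensional hypercube, whichever pivot rule is used.
Their proof reconstructs the trajectory of the method from the gradient of an explicit polynomial.
We give a short proof that starts from the trajectory instead.
We interpolate the position of each vertex along a Hamiltonian path and subtract a penalty on the unused edges, after which a single formula determines the entire run.
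The same argument forces the method along any Hamiltonian path of the hypercube with degree at most $n+1$, while degree less than~$n$ never suffices.
\end{abstract}

\section{Introduction}

Beginning with Klee and Minty~\cite{KM72}, lower bounds for the simplex method have typically been tailored to one pivot rule, or to one class of rules.
The active-set method~\cite{Fletcher} extends the simplex method to non-linear objectives, and it too leaves the choice of an improving direction to a pivot rule.
Disser and Mosis~\cite{DM25} used the additional freedom in the objective to defeat all rules at once: for their polynomials, the method has to pass through every vertex of the hypercube.

Objectives of smaller degree are available if one changes the feasible region or accepts fewer iterations.
Bach, Disser, Huiberts, and Mosis~\cite{BDHM26} obtain $2^n-1$ iterations for a convex quadratic objective, with a deformed product in place of~$[0,1]^n$.
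On the hypercube itself, the method applied to a multilinear objective is a local search that flips one coordinate at a time.
Lower bounds for local search therefore carry over, such as those of Kaznatcheev and Volgering~\cite{KV26} and of Papp~\cite{Papp16}, whose quadratic example takes on the order of $2^{n/4}$ steps.
None of these results contains the theorem of~\cite{DM25}, and we know of no proof of it other than the original one.

\subsubsection{Our results.}
We give a simpler, self-contained proof of this theorem.

\begin{theorem}[Disser and Mosis~\cite{DM25}]\label{thm:main}
Let $n\geq 3$.
There is a polynomial~$f$ of degree~$n$ for which, under every pivot rule, the active-set method on $[0,1]^n$ started in~$\vec 0$ visits all vertices and stops in a global maximum of~$f$ after exactly $2^n-1$ iterations.
\end{theorem}

The proof in~\cite{DM25} defines a polynomial recursively and computes all its partial derivatives.
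It then characterizes their signs by a parity condition, shows that exactly one coordinate is improving in each non-optimal vertex, and proves that the resulting flips form a Hamiltonian path.

We fix the path first and use only two facts.
The multilinear polynomial~$g$ that assigns to each vertex its position on the path is affine on every edge.
And if the path is the reflected Gray code~\cite{Gray53}, some cubic~$q$ vanishes on the path and has a bump on every other edge.
For $f=g-2^nq$, the slope with which we leave position~$s$ towards a neighbor in position~$t$ is then $t-s$ on the path, and negative off the path.
Hence, only the successor is improving.
No gradient formula or parity condition is needed, and the trajectory is Hamiltonian by construction.

The ingredients are not new.
The Gray code is also the trajectory in~\cite{DM25}, the cubic terms are taken from there, and our polynomial turns out to differ from theirs only in the weights of these terms (Remark~\ref{rem:explicit}).
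Using positions on a path as objective values is familiar from local search~\cite{HGD94,Kaz24}, and multilinear interpolation is standard~\cite{BH02}.
Our contribution is the argument, which needs to know nothing about~$g$ beyond its values and its multilinearity.
For this reason, it extends to arbitrary Hamiltonian paths.

\begin{theorem}\label{thm:paths}
Let $n\geq 2$ and let $\pi$ be a Hamiltonian path of the $n$-dimensional hypercube starting in~$\vec 0$.
The smallest degree of a polynomial that forces the active-set method along~$\pi$ is $n$ or $n+1$.
It is~$n$ if there is no coordinate direction in which $\pi$ omits exactly one edge.
\end{theorem}

In particular, the degree in Theorem~\ref{thm:main} is best possible for a run along a Hamiltonian path.

\subsubsection{Notation.}
Vectors are set in boldface.
An edge of the hypercube has \emph{direction}~$k$ if its ends differ in coordinate~$k$.
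The \emph{sign} of a vertex~$\vec v$ is $\sigma(\vec v)\coloneqq(-1)^{v_1+\dots+v_n}$, so neighbors have opposite signs.
For neighbors $\vec u,\vec v$, the restriction of a function~$f$ to their edge is written as
\[
f_{\vec u\vec v}(\mu)\coloneqq f\bigl(\vec u+\mu(\vec v-\vec u)\bigr),\qquad \mu\in[0,1].
\]
All Hamiltonian paths $\pi=(\vec v^0,\dots,\vec v^{2^n-1})$ start in $\vec v^0=\vec 0$.
A \emph{chord} of~$\pi$ is an edge of the hypercube that $\pi$ does not use.

\section{The active-set method}\label{sec:method}

We work with the algorithm \textsc{ActiveSet} exactly as formulated in~\cite{DM25}.
Its input is a continuously differentiable function~$f$ and a point~$\vec x$ of a polytope $\mathcal P=\{\vec y\colon A\vec y\leq\vec b\}$.
Let $\Eq(\vec x)$ be the set of constraints that are tight in~$\vec x$, and let $\vec A_i$ be row~$i$ of~$A$.
A direction~$\vec d$ is \emph{feasible} if $\vec A_i\vec d\leq 0$ for all $i\in\Eq(\vec x)$, and \emph{improving} if $\nabla f(\vec x)^\top\vec d>0$.

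The algorithm initializes its \emph{active set} as $\mathcal A\coloneqq\Eq(\vec x)$.
While there is a feasible improving direction, it performs the following iteration.
\begin{enumerate}[label=\arabic*.]
\item Choose a feasible improving direction~$\vec d$ that satisfies $\vec A_i\vec d=0$ for as many $i\in\mathcal A$ as possible.
\item If $\vec A_i\vec d<0$ for some $i\in\mathcal A$, remove one such~$i$ from~$\mathcal A$.
\item If now $\vec A_i\vec d=0$ for all $i\in\mathcal A$, replace $\vec x$ by $\vec x+\mu^*\vec d$, where
\[
\mu^*\coloneqq\inf\{\mu\geq 0\colon \vec x+\mu\vec d\notin\mathcal P\text{ or }\nabla f(\vec x+\mu\vec d)^\top\vec d\leq 0\},
\]
and, if $\vec d$ is still improving in the new point, add one $j\in\Eq(\vec x)\setminus\mathcal A$ to~$\mathcal A$.
\end{enumerate}
The choices of $\vec d$, $i$, and~$j$ are made by the \emph{pivot rule}.

From now on, $\mathcal P=[0,1]^n$ is given by the $2n$ constraints $0\leq x_k\leq 1$.
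In this case, an iteration that starts in a vertex can be read off the incident edges.

\begin{lemma}\label{lem:step}
Suppose that \textsc{ActiveSet} is in a vertex~$\vec u$ with $\mathcal A=\Eq(\vec u)$.
\begin{enumerate}[label=(\roman*)]
\item If no neighbor~$\vec v$ has $f_{\vec u\vec v}'(0)>0$, the algorithm stops.
\item If exactly one neighbor~$\vec v$ has $f_{\vec u\vec v}'(0)>0$, and $f_{\vec u\vec v}'>0$ on all of $[0,1]$, then the next iteration ends in~$\vec v$ with $\mathcal A=\Eq(\vec v)$, under every pivot rule.
\end{enumerate}
\end{lemma}
\begin{proof}
The feasible directions are the sums $\vec d=\sum_{\vec v}\lambda_{\vec v}(\vec v-\vec u)$ over the neighbors of~$\vec u$ with all $\lambda_{\vec v}\geq0$, and $\nabla f(\vec u)^\top\vec d=\sum_{\vec v}\lambda_{\vec v}f_{\vec u\vec v}'(0)$.
This gives~(i).

In~(ii), every feasible improving direction has $\lambda_{\vec v}>0$.
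Each positive coefficient accounts for exactly one $i\in\mathcal A$ with $\vec A_i\vec d<0$.
So Step~1 chooses a positive multiple of $\vec v-\vec u$, and Step~2 removes the only such~$i$.
As $f_{\vec u\vec v}'>0$ on $[0,1]$, Step~3 moves all the way to~$\vec v$ and adds the one constraint that has become tight.
\qed
\end{proof}

We say that $f$ \emph{forces} a Hamiltonian path $(\vec v^0,\dots,\vec v^{2^n-1})$ if, under every pivot rule, \textsc{ActiveSet} started in~$\vec 0$ moves from $\vec v^{t-1}$ to $\vec v^t$ in iteration~$t$, for $t=1,\dots,2^n-1$, and then stops.

\section{An unconditional exponential bound for active-set}

Section~\ref{sec:penalty} constructs a Hamiltonian path together with a cubic penalty on its chords.
Section~\ref{sec:follow} turns any path with a penalty into an objective that forces it, and Section~\ref{sec:proof} concludes Theorem~\ref{thm:main}.
Section~\ref{sec:paths}, which is not needed for the lower bound, proves Theorem~\ref{thm:paths}.

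\subsection{A path with a cubic penalty}\label{sec:penalty}

\begin{definition}
A \emph{penalty} for a Hamiltonian path~$\pi$ is a polynomial~$q$ that is non-negative on $[0,1]^n$ and satisfies, on every edge $e=\{\vec u,\vec v\}$,
\[
q_{\vec u\vec v}(\mu)=c_e\,\mu(1-\mu),
\]
where $c_e=0$ if $e$ lies on~$\pi$, and $c_e\geq 1$ if $e$ is a chord.
\end{definition}

In particular, a penalty vanishes in all vertices.
The usual construction of the reflected Gray code supplies a penalty along the way.

\begin{lemma}\label{lem:penalty}
For every $n\geq 1$, some Hamiltonian path of $[0,1]^n$ has a penalty of degree at most~$3$.
\end{lemma}
\begin{proof}
For $n=1$, take the only edge and $q=0$.
Given $\pi$ and~$q$ in dimension~$n$, let $\vec w$ be the last vertex of~$\pi$, and call the new coordinate~$z$.
The new path follows $\pi$ in the facet $z=0$, crosses from $(\vec w,0)$ to $(\vec w,1)$, and follows $\pi$ backwards in the facet $z=1$.
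The new penalty is
\[
q(\vec x)+z(1-z)\,h(\vec x),\qquad\text{where}\quad h(\vec x)\coloneqq\sum_{i\colon w_i=0}x_i+\sum_{i\colon w_i=1}(1-x_i).
\]
It has degree at most~$3$ and is non-negative on the hypercube.
In both facets it equals~$q$, and the path uses the edges of~$\pi$, so the edges there are as required.
Every other edge joins $(\vec u,0)$ to $(\vec u,1)$ for some vertex~$\vec u$, and has coefficient~$h(\vec u)$.
This is the Hamming distance from $\vec u$ to~$\vec w$, which is $0$ for the crossing edge and at least~$1$ otherwise.
\qed
\end{proof}

\subsection{Following the path}\label{sec:follow}

For a vertex~$\vec v$, let $L_{\vec v}(\vec x)\coloneqq\prod_{i\colon v_i=1}x_i\prod_{i\colon v_i=0}(1-x_i)$.
This polynomial is $1$ in~$\vec v$ and $0$ in all other vertices.
On the hypercube, the $L_{\vec v}$ are non-negative and sum to~$1$.

\begin{proposition}\label{prop:force}
Let $q$ be a penalty for $\pi=(\vec v^0,\dots,\vec v^{2^n-1})$, and let $g\coloneqq\sum_t t\,L_{\vec v^t}$.
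Then $f\coloneqq g-2^nq$ forces~$\pi$, and the last vertex of~$\pi$ maximizes~$f$ over $[0,1]^n$.
\end{proposition}
\begin{proof}
We have $g(\vec v^t)=t$, and $g$ is multilinear, hence affine on every edge.
On an edge $e=\{\vec v^s,\vec v^t\}$, we thus have
\begin{equation}\label{eq:edge}
f_{\vec v^s\vec v^t}(\mu)=s+(t-s)\,\mu-2^nc_e\,\mu(1-\mu).
\end{equation}
If $e$ is a chord, the slope of~\eqref{eq:edge} at $\mu=0$ is $t-s-2^nc_e<0$.
If $e$ lies on~$\pi$, the slope is the constant $t-s=\pm1$.
So the only edge that leaves $\vec v^s$ with positive slope is the one to~$\vec v^{s+1}$, where the slope is~$1$ throughout, and the last vertex has no such edge.
By Lemma~\ref{lem:step}, $f$ forces~$\pi$.
Finally, $f\leq g\leq 2^n-1=f(\vec v^{2^n-1})$ on $[0,1]^n$.
\qed
\end{proof}

\subsection{Proof of the exponential bound}\label{sec:proof}

At this point, we have the lower bound with degree at most~$n$.
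That the degree is exactly~$n$ follows from the standard fact that polynomials of smaller degree are orthogonal to the parity function.

\begin{lemma}\label{lem:degree}
A polynomial~$f$ that forces a Hamiltonian path has degree at least~$n$.
\end{lemma}
\begin{proof}
Every move of \textsc{ActiveSet} strictly increases~$f$, so
\[
\sum_{\vec v\in\{0,1\}^n}\sigma(\vec v)f(\vec v)=\sum_{t\text{ even}}\bigl(f(\vec v^{t})-f(\vec v^{t+1})\bigr)<0.
\]
A monomial of degree less than~$n$ misses some variable~$x_k$.
It contributes nothing to the left-hand side, because the two ends of each edge of direction~$k$ cancel.
\qed
\end{proof}

\noindent\textit{Proof of Theorem~\ref{thm:main}.}
Apply Proposition~\ref{prop:force} to the path and the penalty of Lemma~\ref{lem:penalty}.
Under every pivot rule, \textsc{ActiveSet} visits all vertices in $2^n-1$ iterations and stops in a global maximum of~$f$.
The degree of~$f$ is at most $\max\{n,3\}=n$, and equality holds by Lemma~\ref{lem:degree}.
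\qed

\begin{remark}\label{rem:explicit}
Although the proof does not use it, $f$ has a compact description.
The path of Lemma~\ref{lem:penalty} ends in $(0,\dots,0,1)$, so
\[
q(\vec x)=\sum_{k=2}^n x_k(1-x_k)\Bigl(1-x_{k-1}+\sum_{j=1}^{k-2}x_j\Bigr).
\]
Moreover, $g=g_n$ for $g_0\coloneqq0$ and $g_k\coloneqq(1-x_k)\,g_{k-1}+x_k\,(2^k-1-g_{k-1})$, since both polynomials are multilinear and agree in all vertices.
Hence, $f$ can be evaluated with $\mathcal O(n)$ arithmetic operations.
Weighting the $k$-th summand of~$q$ by $2^k$ instead of~$2^n$ gives the polynomial of~\cite{DM25}.
\end{remark}

\subsection{Arbitrary Hamiltonian paths}\label{sec:paths}

Proposition~\ref{prop:force} is not specific to the Gray code.
For other paths, we build a penalty one chord at a time.

\medskip
\noindent\textit{Proof of Theorem~\ref{thm:paths}.}
By Proposition~\ref{prop:force} and Lemma~\ref{lem:degree}, it suffices to find a penalty of degree at most $n+1$ in general, and at most~$n$ under the stated condition.

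For an edge~$e$ of direction~$k$, let $\vec u$ be its end with $u_k=0$, and set $\sigma(e)\coloneqq\sigma(\vec u)$ and $b_e\coloneqq x_kL_{\vec u}$.
The polynomial~$b_e$ is non-negative on the hypercube, restricts to $\mu(1-\mu)$ on~$e$, and vanishes on all other edges.
Therefore, for any weights $c_e\geq1$, the sum $q\coloneqq\sum_e c_eb_e$ over the chords of~$\pi$ is a penalty of degree at most $n+1$.

The only term of degree $n+1$ in~$b_e$ is $(-1)^n\sigma(e)\,x_k\prod_i x_i$.
If the chords of direction~$k$ include both signs, we let $c_e$ be the number of chords of direction~$k$ with sign~$-\sigma(e)$, and these terms cancel.
It remains to show that both signs occur in each direction~$k$ that has at least two chords.

To this end, let $\deg_\pi(\vec u)$ count the edges of~$\pi$ at~$\vec u$, and consider
\[
S\coloneqq\sum_{\vec u\colon u_k=0}\sigma(\vec u)\deg_\pi(\vec u).
\]
Since $n\geq2$, the signs of the vertices with $u_k=0$ sum to zero.
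All degrees equal~$2$, except at the two ends of~$\pi$, which have degree~$1$ and opposite signs.
Thus $|S|\leq1$.
On the other hand, an edge of~$\pi$ inside the facet $x_k=0$ contributes zero to~$S$, so $S$ is the sum of the signs of the edges of~$\pi$ of direction~$k$.
The signs of the chords of direction~$k$ then sum to~$-S$.
If there are at least two such chords, their signs cannot all agree.
\qed

\section{Future research}

By Lemma~\ref{lem:degree}, an objective of degree less than~$n$ cannot lead the method along a Hamiltonian path of the hypercube.
Degree two, however, already allows forced runs along $\Omega(2^{n/4})$ edges~\cite{Papp16}.
It would be interesting to understand the trade-off in between.

\begin{question}
For $2\leq d<n$, how long can a path along the edges of $[0,1]^n$ be if some polynomial of degree~$d$ makes the active-set method follow it under every pivot rule?
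\end{question}

\begin{thebibliography}{10}

\bibitem{BDHM26}
Bach, E., Disser, Y., Huiberts, S., Mosis, N.: An unconditional lower bound for the active-set method in almost-linear programming. arXiv:2507.16648. Preliminary version, on convex quadratic maximization, in: SODA (2026)

\bibitem{BH02}
Boros, E., Hammer, P.L.: Pseudo-Boolean optimization. Discrete Applied Mathematics \textbf{123}, 155--225 (2002)

\bibitem{DM25}
Disser, Y., Mosis, N.: An unconditional lower bound for the active-set method on the hypercube. In: IPCO (2025). arXiv:2502.18019

\bibitem{Fletcher}
Fletcher, R.: Practical Methods of Optimization, 2nd edn. Wiley (2000)

\bibitem{Gray53}
Gray, F.: Pulse code communication. U.S. Patent 2,632,058 (1953)

\bibitem{HGD94}
Horn, J., Goldberg, D.E., Deb, K.: Long path problems. In: Parallel Problem Solving from Nature (PPSN III), pp. 149--158 (1994)

\bibitem{Kaz24}
Kaznatcheev, A.: Local search for valued constraint satisfaction parameterized by treedepth. arXiv:2405.12410 (2024)

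\bibitem{KV26}
Kaznatcheev, A., Volgering, W.: All ascents exponential from valued constraint graphs of pathwidth three. arXiv:2601.16156 (2026)

\bibitem{KM72}
Klee, V., Minty, G.J.: How good is the simplex algorithm? In: Inequalities III, pp. 159--175. Academic Press (1972)

\bibitem{Papp16}
Papp, D.: On the complexity of local search in unconstrained quadratic binary optimization. SIAM Journal on Optimization \textbf{26} (2016). arXiv:math/0701184

\end{thebibliography}

\end{document}
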